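\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbf P\{#1\}}
\allowdisplaybreaks[4]

\begin{document}

\title[Sharp rates for Dickman approximation]{Sharp rates for the Dickman approximation of weighted sums in the Kolmogorov distance}
\author{Claude}
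\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kolmogorov distance between weighted sums of Bernoulli or Poisson random variables and the Dickman distribution with parameter $\theta$. For the deterministic weights considered by Bhattacharjee and Schulte, we replace their bounds by an asymptotic equivalent, for all values of the parameters. This settles their question whether omitting the first summands can cancel the logarithmic factor in the rate: it can for $\theta>1$, but not for $\theta=1$. We then determine the worst-case order of the distance for random weights, arbitrarily dependent on each other, when the $k$-th weight has mean $k$ and variance at most $sk$. Our bounds are quadratic in the fluctuations of the weights, while earlier Kolmogorov bounds were linear. The proofs use Stein's method and a second-order replacement argument. As applications, we obtain the exact constant for the Quickselect algorithm and, for random walk weights, square the known rate up to at most a logarithmic factor.
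\end{abstract}

\maketitle

\section{Introduction and main results}

For $\theta>0$ and $U$ uniform on $[0,1]$ and independent of $D_\theta$, the equation
$$
D_\theta=_d U^{1/\theta}(D_\theta+1)
$$
has a unique non-negative solution in distribution, the Dickman distribution with parameter $\theta$. We write $F$ for its distribution function and $p$ for its density. The case $\theta=1$ goes back to Dickman's study \cite{Di30} of integers without large prime factors. The family also occurs for logarithmic combinatorial structures \cite{ABT}, perpetuities \cite{Ve79}, the Quickselect algorithm \cite{HT02} and sums of independent random variables \cite{Pi}.

Rates of Dickman convergence in distances of Wasserstein type were obtained in \cite{AMPS,Go17,BG19}. Here we work with the Kolmogorov distance
$$
d_K(X,Y)=\sup_{x\in\R}|\Prob{X\le x}-\Prob{Y\le x}|.
$$
Fix $\theta>0$ and $\beta\in\R$. Let $(N_k)_{k\ge l}$ be independent \emph{counts} with means $\lambda_k=\theta/(k+\beta)$, which are either all Bernoulli or all Poisson distributed. We assume that $l\in\N$ satisfies $l\ge\theta-\beta$ in the first case and $l>-\beta$ in the second, and we put $\chi=1$ and $\chi=0$, respectively. For $n\ge l$, let
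$$
S_n=\sum_{k=l}^n kN_k\qquad\text{and}\qquad W_n=S_n/n .
$$
Unless stated otherwise, the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\theta$ and $\beta$. Bhattacharjee and Schulte \cite[Theorems 1.1 and 1.4]{BS} proved that
\begin{equation}\label{eq:BS}
d_K(W_n,D_\theta)\lesssim\begin{cases}(l+|\beta|\log(n/l))/n,&\theta\ge1,\\ (l/n)^\theta,&\theta<1,\end{cases}
\end{equation}
and that the order in $n$ is optimal for fixed $l$. They left two questions open. The first \cite[Remark 4.5]{BS} is whether, for $\theta\ge1$ and $\beta<0$, a suitable choice of $l=l_n$ gives the rate $1/n$. The second is whether \eqref{eq:BS} extends to random weights. We answer both, with optimal rates.

Our first result is an asymptotic formula for $d_K(W_n,D_\theta)$. Define
$$
b_n=l-1+\beta\sum_{k=l}^n\frac1{k+\beta}=l+\beta\log(n/l)+O(1),
$$
so that $\E[W_n]=\theta-\theta b_n/n$. For $a,u>0$, let $\Psi_u(a)=(F(a)-F(a-u))/u$. For $\theta\ge1$, put
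\begin{equation}\label{eq:g}
g_n(a)=\Big(\theta b_n+\frac{\theta-a}2\Big)p(a)-\theta\beta\int_0^1\frac{p(a)-\Psi_u(a)}u\,du-\chi\theta^2\int_0^1\frac{\Psi_u(a)-\Psi_{2u}(a)}u\,du
\end{equation}
and $\Lambda_n=\sup_{a>0}\big(|g_n(a)|+p(a)/2\big)$. Finally, with $\gamma$ denoting Euler's constant, set for fixed $l$
$$
c_l=\sup_{x\ge0}\Big|\lim_{n\to\infty}n^\theta\,\Prob{S_n\le x}-\frac{e^{-\theta\gamma}x^\theta}{\Gamma(\theta+1)}\Big| .
$$
The limit exists by \eqref{eq:scale} below.

\begin{theorem}\label{thm:det}
Let $n\to\infty$ and $l=l_n=o(n)$.
\begin{enumerate}[(a)]
\item If $\theta>1$, then $d_K(W_n,D_\theta)\sim\Lambda_n/n$. In particular, $d_K(W_n,D_\theta)\sim\theta\|p\|_\infty|b_n|/n$ if $|b_n|\to\infty$.
\item If $\theta=1$, then
$$
n\,d_K(W_n,D_1)\sim\begin{cases}\max\{l,e^{-\gamma}|b_n|\},&\text{if $\beta\ne0$ or $l\to\infty$},\\ \max\{c_l,\Lambda_n\},&\text{if $\beta=0$ and $l$ is fixed}.\end{cases}
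$$
In the second case, $\Lambda_n$ does not depend on $n$.
\item If $\theta<1$, then $d_K(W_n,D_\theta)\sim(l/n)^\theta$ if $l\to\infty$, and $d_K(W_n,D_\theta)\sim c_ln^{-\theta}$ if $l$ is fixed.
\end{enumerate}
Moreover, uniformly over all admissible $l\le n$,
\begin{equation}\label{eq:order}
d_K(W_n,D_\theta)\asymp\begin{cases}(1+|l+\beta\log(n/l)|)/n,&\theta>1,\\ (l+|\beta|\log(n/l))/n,&\theta=1,\\ (l/n)^\theta,&\theta<1.\end{cases}
\end{equation}
\end{theorem}

Thus, for $\theta>1$ the distance has the order of $1/n+|\E[W_n]-\theta|$. For $\theta\le1$, the upper bound in \eqref{eq:order} is \eqref{eq:BS}, and matching lower bounds in most of the range are also due to \cite{BS}. The closest asymptotic formula we know of is that of de la Bret\`eche and Tenenbaum \cite{BT}. It concerns the $\ell^1$-error in the local limit theorem for Bernoulli counts with $\theta=l=1$ and $\beta=0$.

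Theorem~\ref{thm:det} answers the first question, and the answer separates $\theta=1$ from $\theta>1$.

\begin{corollary}\label{cor:cancel}
Let $\beta<0$. If $\theta>1$, then $d_K(W_n,D_\theta)=O(1/n)$ as $n\to\infty$ if and only if $l=|\beta|(\log n-\log\log n)+O(1)$. If $\theta=1$, then
$$
\min_l d_K(W_n,D_1)\sim\frac{|\beta|}{1+e^\gamma}\,\frac{\log n}n .
$$
\end{corollary}

As an application, let $C_n$ be the number of comparisons that Quickselect uses to find the smallest of $n$ distinct numbers. Its Dickman limit was found in \cite{HT02}, and the order of the following error in \cite[Corollary 1.2]{BS}.

\begin{corollary}\label{cor:Q}
As $n\to\infty$, one has $d_K(n^{-1}C_n-1,D_1)\sim2e^{-\gamma}(\log n)/n$.
\end{corollary}

We turn to the second question. Bhattacharjee \cite{Bh26} recently proved Kolmogorov bounds for randomly weighted sums in a broad framework, which allows general counts that may depend on the weights. Those bounds are of first order in the fluctuations of the weights. For example, they involve the expected distance from $1$ of the largest rescaled weight. If the $k$-th weight has mean $k$ and fluctuates on the scale $\sqrt k$, they therefore give at best $n^{-\min\{1,\theta\}/2}$. For our counts, the next theorem shows that the correct rate is essentially the square of this.

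\begin{theorem}\label{thm:rand}
Let $s\ge0$, and let $Y_l,\dots,Y_n$ be non-negative random variables with $\E[Y_k]=k$ and ${\rm Var}(Y_k)\le sk$. They are independent of the counts, but may depend on each other arbitrarily. Put $W_n^Y=n^{-1}\sum_{k=l}^nY_kN_k$.
\begin{enumerate}[(a)]
\item With $s\log(1+n/s)$ read as $0$ for $s=0$,
$$
d_K(W_n^Y,D_\theta)\lesssim\begin{dcases}\frac{l+|\beta|\log(n/l)+s\log(1+n/s)}n,&\theta\ge1,\\ \Big(\frac{l+s}n\Big)^\theta,&\theta<1.\end{dcases}
$$
\item Let $\theta>1$. Suppose that the weights are independent, or that $\E|Y_k-k|^q\le(sk)^{q/2}$ for some $q>2$ and all $k\ge s$. Then, with a constant that may also depend on $q$,
$$
d_K(W_n^Y,D_\theta)\lesssim\frac{l+|\beta|\log(n/l)+s}n .
$$
\item Both bounds are optimal in $n$ and $s$. For all $n\ge l$ and $s\in[0,n]$ there are weights satisfying the respective assumptions for which the reverse inequality holds, with a constant depending only on $\theta$, $\beta$ and $l$. In (b), and in (a) for $\theta\le1$, these weights can be taken independent.
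\end{enumerate}
\end{theorem}

For $s=0$ we recover \eqref{eq:BS}. Note that for $\theta>1$ dependence costs exactly a logarithmic factor, whereas for $\theta=1$ this factor is present already for independent weights.

In the setting of the next corollary, \cite[Corollary 2.4]{Bh26} gives the rate $n^{-\min\{1,\theta\}/2}$.

\begin{corollary}\label{cor:RW}
Let $Y_k=\xi_1+\dots+\xi_k$, where the $\xi_i$ are independent and non-negative with mean $1$ and bounded variances. Let $N_k\sim{\rm Poi}(\theta/k)$, $k\in\N$, be independent of them. Then $d_K(W_n^Y,D_\theta)$ is $O(n^{-\theta})$ for $\theta<1$ and $O((\log n)/n)$ for $\theta\ge1$. It is $O(1/n)$ if $\theta>1$ and $\sup_i\E[\xi_i^q]<\infty$ for some $q>2$. The constants depend on $\theta$ and the moment bounds.
\end{corollary}

\begin{remark}
For independent weights and $\beta=0$, \cite[Theorem 1.5]{BS} bounds a smooth Wasserstein distance by a multiple of $n^{-1}+n^{-2}\sum_k{\rm Var}(Y_k)/k$. This bound does not hold for $d_K$: for the lattice weights of Section~\ref{sec:lower} with $s=\sqrt n$ it is $O((\log n)/n)$, while the Kolmogorov distance is at least of order $n^{-1/2}$. Note also that Theorem~\ref{thm:rand}(c) concerns the worst case. We do not decide whether the logarithm in Corollary~\ref{cor:RW} is needed for $\theta=1$.
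\end{remark}

We briefly describe the proofs. For Theorem~\ref{thm:det} we use the solution of the Stein equation constructed in \cite{BS}. We regard it as a bounded linear operator, evaluate this operator on translates of $F$, and obtain an expansion of Edgeworth type. For Theorem~\ref{thm:rand} we condition on the weights and compare the summands with pieces of a scale invariant Poisson process. This is Lindeberg's replacement method, carried to second order as in Bergstr\"om \cite{Be51}. We replace the large summands first, so that the small ones form a Dickman variable that provides smoothing. The result is Proposition~\ref{prop:main}, which gives an explicit linear term and a quadratic remainder. The first-order fluctuations of the linear term cancel when we average over the weights.

Section~\ref{sec:stein} contains the proof of Theorem~\ref{thm:det}. The upper and lower bounds of Theorem~\ref{thm:rand} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and the corollaries in Section~\ref{sec:cor}.

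\section{An expansion via the Stein equation}\label{sec:stein}

We begin with standard facts on $D_\theta$, see \cite[Chapter 4]{ABT}. For $t>0$, the sum of the points in $(0,t]$ of a Poisson process with intensity $\theta\,du/u$ is distributed as $tD_\theta$. The variable $D_\theta$ has mean $\theta$ and all exponential moments, and
\begin{equation}\label{eq:p}
xp(x)=\theta(F(x)-F(x-1)),\quad x>0,\qquad\quad F(x)=\frac{e^{-\theta\gamma}x^\theta}{\Gamma(\theta+1)},\quad0\le x\le1 .
\end{equation}
Hence $xp'(x)=(\theta-1)p(x)-\theta p(x-1)$ for $x>0$, $x\neq1$, and $p$ and $p'$ decay exponentially. It follows that $p$ is non-increasing on $(0,\infty)$ for $\theta\le1$, and of bounded variation for $\theta\ge1$, in which case we take it right-continuous. For $\theta>1$, it is H\"older continuous of order $\min\{\theta-1,1\}$, and $p'$ has bounded variation on $[1/2,\infty)$. Put
$$
\vartheta=\min\{\theta,1\},\qquad\eta=\tfrac12\min\{\theta-1,1\}\ \text{ for }\theta\ge1,\qquad\Delta_hf=f(\cdot+h)-f .
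$$
These properties and the explicit form of $p$ on $(0,1]$ give, for $h>0$,
\begin{equation}\label{eq:mod}
\|\Delta_hF\|_\infty+\|\Delta_hp\|_1\lesssim h^\vartheta,\qquad\text{and}\qquad\|\Delta_hp'\|_1\lesssim h^\eta\ \text{ if }\theta>1 .
\end{equation}
We rely on the following result.

\begin{prop}[{\cite[Theorem 1.9(b)]{BS}}]\label{prop:stein}
For $a>0$ there is a function $f_a$ on $[0,\infty)$ with
$$
(x/\theta)f_a'(x)+f_a(x)-f_a(x+1)=\ind(x\le a)-F(a),\qquad x\ne a .
$$
It is the sum of $\min\{1,a^\theta/x^\theta\}-F(a)$ and a differentiable function whose derivative is the difference of two non-increasing functions with values in $[0,\theta^2]$.
\end{prop}

For a continuous function $r$ of bounded variation that vanishes on $(-\infty,0]$, define $\T r(a)=\theta^{-1}\int f_a'\,dr$. For an integrable $X\ge0$ with a density and distribution function $F_X$, let
$$
r_X(x)=\E[X\ind(X\le x)]-\theta\int_0^1F_X(x-u)\,du .
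$$

\begin{lemma}\label{lem:T}
For $a,u>0$, and $r$ and $X$ as above,
\begin{gather*}
|\T r(a)|\le(2/a+2\theta)\|r\|_\infty,\qquad F_X(a)-F(a)=\T r_X(a),\\
\T[F(\cdot-u)](a)=-\Psi_u(a),\qquad\T F(a)=-p(a).
\end{gather*}
\end{lemma}

\begin{proof}
The sum of $|f_a'(\infty)|$ and the total variation of $f_a'$ is at most $2\theta/a+2\theta^2$, so the first claim follows by partial integration. For the second, evaluate the Stein equation at $X$ and take expectations. By \eqref{eq:p} we have $r_{D_\theta}=0$, whence $r_{D_\theta+u}=uF(\cdot-u)$. The second claim with $X=D_\theta+u$ now gives the third. Letting $u\to0$ and using the first claim gives the fourth.
\end{proof}

For $m\in\N\cup\{0\}$, write
$$
e_{n,m}=\sup_{m\le x<m+1}|\Prob{S_n\le x}-F(x/n)|\qquad\text{and}\qquad\delta_n=\frac{l+\log n}n .
$$

\begin{prop}\label{prop:exp}
For all $\theta>0$ and $m\ge n$, we have $e_{n,m}\lesssim\delta_n$. If $\theta\ge1$, $m\ge1$ and $a=(m+1)/n$, then
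\begin{align}
\Prob{S_n\le m}&=F(a)+\frac{g_n(a)-p(a)/2}n+O\big(\delta_n^2(1+1/a)\big),\label{eq:edge}\\
n\,e_{n,m}&=|g_n(a)|+p(a)/2+O\big(n\delta_n^2(1+1/a)\big).\label{eq:e}
\end{align}
\end{prop}

\begin{proof}
Let $U$ be uniform on $[0,1]$ and independent of the counts, and put $X=(S_n+U)/n$. Then $\Prob{S_n\le m}=F_X((m+1)/n)$. For Poisson counts, $\E[N_k\ind(X\le x)]=\lambda_kF_X(x-k/n)$. For Bernoulli counts, this expectation equals $\lambda_k\Prob{X^{(k)}\le x-k/n}$, where $X^{(k)}=X-kN_k/n$, and
\begin{equation}\label{eq:Xk}
\Prob{X^{(k)}\le y}-F_X(y)=\lambda_k\Prob{y-k/n<X^{(k)}\le y}.
\end{equation}
Therefore
\begin{equation}\label{eq:r}
n\,r_X(x)=\E[U\ind(X\le x)]+\theta\,\E[M(x-X)]+\chi\sum_{k=l}^nk\lambda_k^2\,\mathbf P\Big\{x-\frac{2k}n<X^{(k)}\le x-\frac kn\Big\},
\end{equation}
where $M(u)=0$ for $u<0$, and
$$
M(u)=\sum_{l\le k\le n\min\{u,1\}}\frac k{k+\beta}-n\min\{u,1\},\qquad u\ge0 .
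$$
Since $|M|\lesssim l+\log n$, we get $\|r_X\|_\infty\lesssim\delta_n$. The first assertion follows from Lemma~\ref{lem:T}, because $p$ is bounded on $[1,\infty)$.

Now let $\theta\ge1$. By \eqref{eq:BS}, both $W_n$ and $X$ are within $O(\delta_n)$ of $D_\theta$ in the Kolmogorov distance. We evaluate the three terms of \eqref{eq:r} up to $O(n\delta_n^2)$, uniformly in $x$. Note that $\delta_n(1+\log n)\le n\delta_n^2$.

In the first term we may replace $X$ by $W_n$ at a cost $O(\delta_n)$, so this term is $F(x)/2+O(\delta_n)$.

For the second term, write $\{t\}$ for the fractional part of $t$. For $u\ge0$ we have $M(u)=-b_n-\{nu\}\ind(u<1)+L(u)$, where $L$ vanishes outside $[0,1)$ and
$$
L(u)=b_n-\lfloor nu\rfloor\ \text{ on }[0,l/n),\qquad L(u)=\beta\sum_{nu<k\le n}\frac1{k+\beta}\ \text{ on }[l/n,1).
$$
The total variation of $L$ is $O(n\delta_n)$, and $L(u)=\beta\log(1/u)+O(1/(nu))$ on $[l/n,1)$. Thus $\int_0^1|L(u)-\beta\log(1/u)|\,du\lesssim n\delta_n^2$ and, as $p$ is bounded,
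$$
\E[L(x-X)]=\E[L(x-D_\theta)]+O(n\delta_n^2)=\beta\int_0^1\frac{F(x)-F(x-u)}u\,du+O(n\delta_n^2).
$$
Given $W_n$, the variable $\{n(x-X)\}$ is uniform. Replacing $X$ by $W_n$ in the indicator, we find
$$
\E[\{n(x-X)\}\ind(0\le x-X<1)]=\tfrac12(F(x)-F(x-1))+O(\delta_n).
$$
Moreover, $b_nF_X(x)=b_nF(x)+O(n\delta_n^2)$.

For the third term, the right-hand side of \eqref{eq:Xk} is at most $\lambda_k\Prob{|X-y|\le k/n}\lesssim\delta_n$. So we may replace $X^{(k)}$ by $D_\theta$ at a total cost $O(n\delta_n^2)$. We have $k\lambda_k^2=\theta^2/k+O(k^{-2})$, and $u\mapsto(F(x-u)-F(x-2u))/u$ is bounded with derivative $O(1/u)$. Hence the resulting sum is within $O(\delta_n)$ of the corresponding integral.

Altogether, $\|nr_X-r_*\|_\infty\lesssim n\delta_n^2$ with
\begin{align*}
r_*(x)={}&\Big(\frac12-\theta b_n\Big)F(x)-\frac\theta2\big(F(x)-F(x-1)\big)\\
&+\theta\beta\int_0^1\frac{F(x)-F(x-u)}u\,du+\chi\theta^2\int_0^1\frac{F(x-u)-F(x-2u)}u\,du .
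\end{align*}
By \eqref{eq:mod}, both integrals converge in total variation, so they commute with $\T$. Lemma~\ref{lem:T} and $\theta\Psi_1(a)=ap(a)$ give $\T r_*=g_n-p/2$, and \eqref{eq:edge} follows. The supremum defining $e_{n,m}$ is approached at an endpoint of the interval. Since $|p'(x)|\lesssim1/x$, we have $F(a)-F(a-1/n)=p(a)/n+O(1/(n^2a))$, and this yields \eqref{eq:e}.
\end{proof}

For $\theta\le1$ we must also look at small values of $S_n$. For $l\le m\le n$ and $x<m+1$,
\begin{equation}\label{eq:scale}
\Prob{S_n\le x}=z_{m,n}\Prob{S_m\le x},\qquad z_{m,n}:=\prod_{m<k\le n}\Prob{N_k=0}=\Big(\frac mn\Big)^\theta\Big(1+O\Big(\frac1m\Big)\Big),
\end{equation}
and $n^\theta z_{m,n}$ converges as $n\to\infty$ for fixed $m$.

\begin{lemma}\label{lem:small}
Let $\theta\le1$, and let $A\ge2$ be a fixed integer. If $l\to\infty$ and $n\ge Al$, then $\max_{m<Al}e_{n,m}\sim(l/n)^\theta$.
\end{lemma}

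\begin{proof}
Let $\Sigma$ be the sum of the points in $(1,A]$ of a Poisson process with intensity $\theta\,du/u$. Then $S_{Al}/l\to\Sigma$ in distribution, and $\Prob{S_{Al}=0}\to A^{-\theta}=\Prob{\Sigma=0}$. As $\Sigma$ has no other atom, the distribution functions converge uniformly. By \eqref{eq:p} and \eqref{eq:scale}, uniformly in $x\in[0,A]$,
$$
(n/l)^\theta\big(\Prob{S_n\le xl}-F(xl/n)\big)=A^\theta\big(\Prob{\Sigma\le x}-\Prob{AD_\theta\le x}\big)+o(1).
$$
The main term equals $1$ at $x=0$, so it suffices to show that it always lies in $[0,1]$. By the Mecke formula, $\Sigma$ has on $(0,\infty)$ a density that vanishes on $(0,1)$ and is at most
$$
\theta z^{-1}\Prob{\Sigma\le z}\le\theta z^{-1}(z/A)^\theta\le A^{-\theta}
$$
at $z\ge1$. Since $AD_\theta=_d\Sigma+D_\theta$ with independent summands, the main term is non-negative and at most
$$
\Prob{D_\theta>x}+\int_0^{(x-1)_+}\Prob{D_\theta>t}\,dt .
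$$
This is at most $1$ for $x\le1$, and at most $\int_0^x\Prob{D_\theta>t}\,dt\le\theta\le1$ for $x>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
(a) Here $g_n=\theta b_np+g$ with $g$ independent of $n$ and $l$. By the H\"older continuity of $p$, both $p$ and $g$ are continuous on $[0,\infty)$ and vanish at $0$ and at infinity. In particular, $\Lambda_n\asymp1+|b_n|$.

Let $m_0=\lceil n\delta_n^{2/(\theta+1)}\rceil=o(n)$ and $\eps=n\delta_n^{2\theta/(\theta+1)}$. For $m\ge m_0$, the error in \eqref{eq:e} is $O(\eps)$. For $m<m_0$, monotonicity and \eqref{eq:e} give
$$
ne_{n,m}\le nF(m_0/n)+ne_{n,m_0}=O(\eps)+o(1+|b_n|).
$$
Finally, $\eps=(l+\log n)\delta_n^{(\theta-1)/(\theta+1)}=o(1+|b_n|)$. Indeed, $l\lesssim|b_n|+\log n$, and either $\delta_n\lesssim n^{-1/2}$ or $|b_n|\gtrsim\sqrt n$. Taking the supremum over $m$ proves (a).

(c) Write $m'=\min\{m,n\}$. For $m\ge l$, the first assertion of Proposition~\ref{prop:exp} (applied to $S_m$ if $m<n$) and \eqref{eq:scale} give
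$$
e_{n,m}\lesssim\Big(\frac{m'}n\Big)^\theta\,\frac{l+\log m'}{m'}\lesssim\Big(\frac ln\Big)^\theta\Big(\frac l{m'}\Big)^{1-\theta}\log\frac{em'}l .
$$
So the range $m\ge Al$ contributes an arbitrarily small multiple of $(l/n)^\theta$ if $A$ is large. For $m<Al$, use Lemma~\ref{lem:small} if $l\to\infty$, and the definition of $c_l$ if $l$ is fixed. Note that $c_l$ is finite by \eqref{eq:BS}, and positive because it compares a step function with a strictly increasing one.

(b) For $\theta=1$ and $0<a\le1$, we have $\Psi_u(a)=e^{-\gamma}\min\{1,a/u\}$. Thus \eqref{eq:g} becomes
$$
e^\gamma g_n(a)=b_n+\tfrac12(1-a)-\beta\big(\log(1/a)-1+a\big)-\chi\big(\log2-a/2\big).
$$
Consequently, for $l\le m<n$,
\begin{equation}\label{eq:g1}
e^\gamma g_n\Big(\frac{m+1}n\Big)=b_m+\frac12+\beta-\chi\log2+O\Big(\frac1m+\frac mn\Big),
\end{equation}
while $g_n(a)=b_np(a)+O(1)$ for $a\ge1$. We claim that for $m\ge\max\{l,2\}$ and $a=(m+1)/n$,
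\begin{equation}\label{eq:e1}
ne_{n,m}=|g_n(a)|+p(a)/2+O\big((l+\log m')^2/m'\big).
\end{equation}
For $m\ge\sqrt n$ this is \eqref{eq:e}. For $m<\sqrt n$, put $n'=m^2$. By \eqref{eq:scale}, we have $\Prob{S_{n'}\le m}\lesssim1/m$, and hence $n\Prob{S_n\le m}=n'\Prob{S_{n'}\le m}+O(1/m)$. As $F$ is linear on $[0,1]$, we get $ne_{n,m}=n'e_{n',m}+O(1/m)$. Now \eqref{eq:e} for $n'$ and \eqref{eq:g1} for both $n$ and $n'$ prove \eqref{eq:e1}.

If $\beta=0$ and $l$ is fixed, then $g_n$ does not depend on $n$, is continuous, and has a limit at $0$. We use \eqref{eq:e1} for $m\ge A$ and the definition of $c_l$ for $m<A$, and let first $n$ and then $A$ tend to infinity.

In the other case, $\max\{l,e^{-\gamma}|b_n|\}\asymp l+|\beta|\log(n/l)$ tends to infinity. Since $b_m$ is monotone in $m$, we have $|b_m|\le\max\{l,|b_n|\}+O(1)$ for $l\le m\le n$. With $\|p\|_\infty=e^{-\gamma}$, \eqref{eq:g1} and \eqref{eq:e1} give, for $n> Al$,
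$$
\sup_{m\ge Al}ne_{n,m}\le e^{-\gamma}\max\{l,|b_n|\}+O(1+l/A),\qquad ne_{n,n-1}=e^{-\gamma}|b_n|+O(1+l/A).
$$
Passing to subsequences, we may assume that $l$ is fixed or tends to infinity. Then $\max_{m<Al}ne_{n,m}$ is bounded or asymptotic to $l$, respectively, and (b) follows on letting $A\to\infty$.

For \eqref{eq:order}, observe that every sequence of pairs $(l,n)$ has a subsequence that is covered by (a)--(c), or along which $l/n$ is bounded away from $0$. In the latter case both sides of \eqref{eq:order} are bounded above and away from $0$, since $W_n$ takes no values in $(0,l/n)$.
\end{proof}

\section{Upper bounds for random weights}\label{sec:upper}

In this section we prove parts (a) and (b) of Theorem~\ref{thm:rand}. Until the end of the proof of Proposition~\ref{prop:main}, the weights $Y_k\ge0$ are \emph{independent} of each other and of the counts, with $\tau_k^2:=\E[(Y_k-k)^2]<\infty$. Nothing is assumed about their means, so arbitrary deterministic weights are included.

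Put $X_k=Y_kN_k$ and $S=\sum_{k=l}^nX_k$. Let $\Phi_t(x)=F(x/t)$, and let $\varphi_t$ be its density. We write $\Law(X)$ for the law of $X$, and $\|\mu\|$ for the total variation norm of a signed measure $\mu$.

Take an independent Poisson process with intensity $\theta\,du/u$. Let $\nu_k$ be the restriction of its intensity to $(k-1,k]$, and let $Z_k$ be the sum of its points in this interval. Then $Z_1+\dots+Z_j=_djD_\theta$. For $k\ge2$, we have $\Law(Z_k)=\exp(B_k)$ in the convolution algebra of finite signed measures, where $B_k=\nu_k-\|\nu_k\|\delta_0$. For $l<k\le n$, define
$$
\rho_k=\Law(X_k)*\exp(-B_k)-\delta_0,\qquad\text{so that}\qquad\Law(X_k)=\Law(Z_k)*(\delta_0+\rho_k).
$$
This is a signed measure on $[0,\infty)$ with total mass $0$ and first moment $\E[X_k]-\theta$.

\begin{lemma}\label{lem:rho}
We can write $\rho_k=\sigma_k+\omega_k$, where both parts have total mass $0$ and
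$$
\|\sigma_k\|\lesssim\frac1k,\quad\int(u-k)^2d|\sigma_k|\lesssim\frac{1+\tau_k^2}k,\quad\|\omega_k\|\lesssim\frac1{k^2},\quad\int(u-k)^2d|\omega_k|\lesssim1+\frac{\tau_k^2}{k^2}.
$$
In particular, with $w_k=1+\tau_k^2/k$,
\begin{equation}\label{eq:rho}
\|\rho_k\|\lesssim\frac1k,\qquad\int(u-k)^2d|\rho_k|\lesssim w_k,\qquad\|\rho_k*\Phi_n\|_\infty\lesssim\frac{(kw_k)^{\vartheta/2}}{kn^\vartheta}.
\end{equation}
\end{lemma}

\begin{proof}
The measure $\sigma_k=\lambda_k(\Law(Y_k)-\nu_k/\|\nu_k\|)$ clearly satisfies the stated bounds. With $A=\Law(X_k)-\delta_0$ and $B'=\exp(-B_k)-\delta_0+B_k$, we have
$$
\omega_k=\big[A-\lambda_k(\Law(Y_k)-\delta_0)\big]+\big(\lambda_k/\|\nu_k\|-1\big)B_k+B'+A*(B'-B_k).
$$
For $i\in\{0,2\}$, consider the submultiplicative norm $\int(1+u/k)^id|\mu|$, and put $y_i=\E[(1+Y_k/k)^i]$. In this norm, $B_k$, $B'$, $A$ and the term in square brackets are $O(1/k)$, $O(1/k^2)$, $O(y_i/k)$ and $O(y_i/k^2)$, respectively. Also $\lambda_k/\|\nu_k\|-1=O(1/k)$. So $\omega_k$ has norm $O(y_i/k^2)$, which gives its two bounds. Finally, by \eqref{eq:mod},
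$$
|\rho_k*\Phi_n(x)|=\Big|\int(\Phi_n(x-u)-\Phi_n(x-k))\,d\rho_k\Big|\lesssim n^{-\vartheta}\int|u-k|^\vartheta d|\rho_k|,
$$
and H\"older's inequality completes the proof of \eqref{eq:rho}.
\end{proof}

Fix a power of two $J_0$ with $l\le J_0<n$. From now on in this section, $m,v,w$ denote powers of two in $[J_0,n)$. Put
$$
\I_v=\{v+1,\dots,\min\{2v,n\}\},\qquad\eps_v=\frac1v+\frac1{v^2}\sum_{k\in\I_v}\tau_k^2 .
$$
Fix $\alpha\in(0,1/8)$, with $\alpha<(1-\theta)/8$ if $\theta<1$, and $\alpha<\eta/8$ if $\theta>1$. Constants may depend on $\alpha$. Let $J\ge J_0$ be the smallest power of two such that
\begin{equation}\label{eq:J}
\eps_v\le J_v:=J\max\{1,v/J\}^\alpha\qquad\text{for all }v .
\end{equation}
Then $\sum_{k\in\I_v}w_k\lesssim vJ_v$. For $v\ge J$, we write $\kappa_v=(J/v)^{1/4}$.

We shall use the norm $\|f\|_{[v]}=\sum_{i\in\mathbb Z}\sup_{[iv,(i+1)v)}|f|$ and the concentration function $Q(\pi,v)=\sup_x\pi([x,x+v])$. For a finite signed measure $\mu$ and a probability measure $\pi$,
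\begin{equation}\label{eq:amal}
\|f*\mu\|_{[v]}\le2\|f\|_{[v]}\|\mu\|\qquad\text{and}\qquad\|f*\pi\|_\infty\le\|f\|_{[v]}\,Q(\pi,v).
\end{equation}
Let $R_k(u)=\rho_k((-\infty,u])$. Then $\rho_k*f=R_k*df$ for every right-continuous $f$ of bounded variation that vanishes at $-\infty$. Define
$$
K_v=\sum_{k\in\I_v}|R_k|,\qquad K_v^0=K_v\ind_{[v/2,4v]},\qquad\Gamma_{m,v}=K_m^0*K_v^0 .
$$

\begin{lemma}\label{lem:K}
For $J\le m\le v$,
$$
\|K_v\|_{[v]}\lesssim\kappa_v,\qquad\|K_v^0\|_2^2\lesssim\eps_v,\qquad\|K_m*K_v-\Gamma_{m,v}\|_{[v]}\lesssim\kappa_vJ_v .
$$
Moreover, $\Gamma_{m,v}$ is supported in $[0,8v]$, with $\|\Gamma_{m,v}\|_{[v]}\lesssim\sqrt{\eps_m\eps_v}\le J_v$ and $\|\Gamma_{m,v}\|_1\lesssim\sqrt{mv\eps_m\eps_v}$.
\end{lemma}

\begin{proof}
Since $\rho_k$ has total mass $0$,
\begin{equation}\label{eq:R}
|R_k(u)|\le|\rho_k|(\{y:|y-k|\ge|u-k|\})\lesssim\min\{1/k,\;w_k/(u-k)^2\}.
\end{equation}
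We use the first bound for $|u-k|\le r:=(v^2J_v)^{1/3}$ and the second otherwise. This gives $K_v\lesssim(J_v/v)^{1/3}\le\kappa_v$. For $K_v^1=K_v-K_v^0$, the second bound gives $K_v^1(u)\lesssim(J_v/v)(1+|u|/v)^{-2}$. Hence
$$
\|K_v^1\|_{[v]}\lesssim J_v/v,\qquad\|K_v^1\|_1\lesssim J_v,\qquad\|K_v\|_{[v]}\lesssim\kappa_v,\qquad\|K_m\|_1\lesssim m\kappa_m\le v\kappa_v .
$$
The third claim now follows from \eqref{eq:amal}, as $K_m*K_v-\Gamma_{m,v}=K_m^1*K_v^0+K_m*K_v^1$.

For the second claim, the measures $\omega_k$ contribute $O(1/v)$ to $K_v$ pointwise, and so $O(1/v)$ to $\|K_v^0\|_2^2$. Let $\mu_k$ be the image of $|\sigma_k|$ under $y\mapsto|y-k|$. As in \eqref{eq:R}, the measures $\sigma_k$ contribute at most $\sum_{k\in\I_v}\int\ind(|u-k|\le r)\,\mu_k(dr)$ to $K_v(u)$. Two intervals with centres $j,k$ and radii $r\ge r'$ overlap in length at most $2r\ind(|j-k|\le2r)$. By symmetry and $\|\mu_k\|\lesssim1/v$, the squared $L^2$-norm of this contribution is at most a constant times
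$$
\frac1v\sum_{j\in\I_v}\int r(1+r)\,\mu_j(dr)\lesssim\frac1{v^2}\sum_{j\in\I_v}(1+\tau_j^2)\le\eps_v .
$$
The bounds on $\Gamma_{m,v}$ follow by the Cauchy--Schwarz inequality.
\end{proof}

We now introduce the intermediate sums. For $j\ge J$, let $V_j=\sum_{j<k\le n}X_k$. For $J\le j\le n$, let $G_j$ be the distribution function of $Z_1+\dots+Z_j+V_j$. Then $G_n=\Phi_n$ and $G_{j-1}=G_j+\rho_j*G_j$, so that
\begin{equation}\label{eq:tele}
G_j=\Phi_n+\sum_{j<i\le n}\rho_i*G_i .
\end{equation}
Let $\pi_v$ be the law of $\sum_{i\in\I_v}Z_i+V_v$. For $v\ge J$ and $j\in\I_v$, we have
\begin{equation}\label{eq:dom}
G_j=\Phi_v*\Law(U_j)\quad\text{with}\quad U_j=\sum_{v<i\le j}Z_i+V_j,\qquad\text{and}\qquad\Law(U_j)\lesssim\pi_v
\end{equation}
as measures. Indeed, $\pi_v$ is the law of $U_j$ plus an independent variable, which vanishes with probability bounded away from $0$.

\begin{lemma}\label{lem:loc}
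For $v\ge J$, both $Q(\Law(V_v),v)$ and $Q(\pi_v,v)$ are $O((v/n)^\vartheta)$. For $v\le j\le n$ and $h>0$,
$$
\|\Delta_h(G_j-\Phi_n)\|_\infty\lesssim\kappa_v(h/n)^\vartheta .
$$
In particular, for $\theta\ge1$ the right-continuous density $G_j'$ satisfies $\|G_j'-\varphi_n\|_\infty\lesssim\kappa_v/n$.
\end{lemma}

\begin{proof}
Write $Q_t=Q(\Law(V_t),t)$, and note that $Q(\pi_w,w)\le Q_{2w}$. For $i\in\I_w$, we have $\Delta_h(\rho_i*G_i)=R_i*\Delta_h\varphi_w*\Law(U_i)$. By \eqref{eq:tele}, \eqref{eq:dom}, \eqref{eq:amal}, \eqref{eq:mod} and Lemma~\ref{lem:K},
\begin{equation}\label{eq:inc}
\|\Delta_h(G_j-\Phi_n)\|_\infty\lesssim\sum_{w\ge v}\big\|K_w*|\Delta_h\varphi_w|*\pi_w\big\|_\infty\lesssim\sum_{w\ge v}\kappa_w(h/w)^\vartheta Q_{2w}.
\end{equation}
Since $G_v=\Phi_v*\Law(V_v)$, we have $F(1)Q_v\le\|\Delta_{2v}G_v\|_\infty$. So \eqref{eq:inc} shows that $q_t=(n/t)^\vartheta Q_t$ satisfies
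$$
q_v\lesssim1+\sum_{w\ge v}\kappa_wq_{2w}.
$$
Also $q_t\le1$ for $t\ge n$, and $\sum_{w\ge J}\kappa_w\lesssim1$. The discrete Gronwall inequality gives $q_v\lesssim1$. Inserting this in \eqref{eq:inc} proves the lemma.
\end{proof}

The following second-order estimate is the main result of this section.

\begin{prop}\label{prop:main}
Let $F_S$ be the distribution function of $S$. Then
$$
\Big\|F_S-\Phi_n-\sum_{k=J_0+1}^n\rho_k*\Phi_n\Big\|_\infty\lesssim\Big(\frac Jn\Big)^\vartheta+\Big(\frac{J_0}n\Big)^\vartheta\frac1{J_0}\sum_{k=l}^{J_0}\E[X_k]+\mathcal E,
$$
where $\mathcal E=0$ for $\theta<1$, and $\mathcal E=n^{-1}\sum_v(v/n)^\eta\eps_v$ for $\theta\ge1$.
\end{prop}

\begin{proof}
We first remove the indices up to $J$. By \eqref{eq:rho} and Jensen's inequality,
$$
\sum_{v<J}\sum_{k\in\I_v}\|\rho_k*\Phi_n\|_\infty\lesssim n^{-\vartheta}\sum_{v<J}(vJ)^{\vartheta/2}\lesssim(J/n)^\vartheta .
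$$
This proves the claim if $J\ge n$, so let $J<n$. The functions $F_S$ and $G_J$ belong to $V_J$ shifted by the independent variables $\sum_{k\le J}X_k$ and $JD_\theta$, respectively. Hence, by Lemma~\ref{lem:loc},
$$
\|F_S-G_J\|_\infty\lesssim\Big(\frac Jn\Big)^\vartheta\Big(1+\frac1J\sum_{k=l}^J\E[X_k]\Big).
$$
Since $\E[X_k]\lesssim1+\tau_k/k$, the indices $J_0<k\le J$ contribute $O(J+\sum_{v<J}\sqrt{v\eps_v})=O(J)$ to the sum. As $J^{\vartheta-1}\le J_0^{\vartheta-1}$, this error is admissible.

Applying \eqref{eq:tele} twice, we obtain
$$
G_J-\Phi_n-\sum_{k=J+1}^n\rho_k*\Phi_n=\sum_{J<k<j\le n}\rho_k*\rho_j*G_j .
$$
For $J\le m\le v$, let $T_{m,v}$ be the function $\sum_{k\in\I_m}\sum_{j\in\I_v}|\rho_k*\rho_j*G_j|$. It remains to bound $\sum_{m\le v}T_{m,v}$. For given $v$ there are $\log_2(2v/J)$ values of $m$. So any contribution to $T_{m,v}$ of order $(J/n)^\vartheta(J/v)^c$ with $c>0$ sums to $O((J/n)^\vartheta)$. We call such contributions \emph{negligible}.

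\smallskip\noindent\emph{The case $\theta<1$.} Let $h=J(v/J)^{1/8}\le v$, and split $\varphi_v$ into $\varphi^\flat=\min\{\varphi_v,\varphi_v(h)\}$ and $\varphi^\sharp=\varphi_v-\varphi^\flat$. As $\varphi_v$ is decreasing on $(0,\infty)$, we have $\|d\varphi^\flat\|\lesssim h^{\theta-1}v^{-\theta}$ and $\|\varphi^\sharp\|_1\lesssim(h/v)^\theta$. Moreover,
$$
\rho_k*\rho_j*\Phi_v=\rho_k*R_j*\varphi^\sharp+R_k*R_j*d\varphi^\flat,\qquad\sum_{k\in\I_m}\|\rho_k\|\lesssim1 .
$$
Thus \eqref{eq:dom}, \eqref{eq:amal} and Lemmas~\ref{lem:K} and~\ref{lem:loc} give
$$
T_{m,v}\lesssim\Big(\frac vn\Big)^\theta\Big[\kappa_v\Big(\frac hv\Big)^\theta+J_v\frac{h^{\theta-1}}{v^\theta}\Big]=\Big(\frac Jn\Big)^\theta\Big[\Big(\frac Jv\Big)^{\frac14-\frac\theta8}+\Big(\frac Jv\Big)^{\frac{1-\theta}8-\alpha}\Big],
$$
which is negligible.

\smallskip\noindent\emph{A reduction for $\theta\ge1$.} Now $\rho_k*\rho_j*G_j=R_k*R_j*dG_j'$. Let $H_v$ be the smallest measure that dominates $|dG_j'|$ for all $j\in\I_v$, so that $T_{m,v}\le K_m*K_v*H_v$. By \eqref{eq:dom}, $H_v\lesssim|d\varphi_v|*\pi_v$, and $\|d\varphi_v\|\lesssim1/v$. Lemmas~\ref{lem:K} and~\ref{lem:loc} therefore give
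$$
(K_m*K_v-\Gamma_{m,v})*H_v\lesssim\kappa_vJ_v/n,
$$
which is negligible. We are left with $\Gamma_{m,v}*H_v$.

\smallskip\noindent\emph{The case $\theta=1$.} Here $d\varphi_v$ is the sum of $e^{-\gamma}v^{-1}\delta_0$ and a measure whose density has $[v]$-norm $O(v^{-2})$. Writing $\pi_v^\circ$ for the restriction of $\pi_v$ to $(0,\infty)$, we get from Lemma~\ref{lem:loc} that
\begin{equation}\label{eq:H}
H_v\lesssim\frac1n\,\delta_0+\frac1{vn}\,dx+\frac1v\,\pi_v^\circ .
\end{equation}
Let $K^0=\sum_{v\ge J}K_v^0$. Its summands have boundedly overlapping supports, so the first term of \eqref{eq:H} contributes in total at most
$$
n^{-1}\|K^0*K^0\|_\infty\le n^{-1}\|K^0\|_2^2\lesssim n^{-1}\sum_v\eps_v=\mathcal E .
$$
The second term contributes $O(n^{-1}(m/v)^{1/2}\sqrt{\eps_m\eps_v})$ for each pair $m\le v$.

For the third term, let $0\le x<y$. The same decomposition of $d\varphi_v$ gives
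$$
G_v'(y)-G_v'(x)=\frac{e^{-\gamma}}v\Prob{x<V_v\le y}+O\Big(\frac{y-x}{vn}\Big).
$$
By Lemma~\ref{lem:loc} and $\varphi_n(y)\le\varphi_n(x)$, the left-hand side is at most a constant times $\kappa_v/n$. Hence $\Prob{x<V_v\le y}\lesssim(v\kappa_v+y-x)/n$. The same bound holds for $\pi_v((x,y])$, because the law of $\sum_{i\in\I_v}Z_i$ consists of an atom at $0$ and a density with $[v]$-norm $O(1/v)$. Since $m\ge J$, it follows that
$$
\pi_v^\circ(I)\lesssim(v/n)(m/v)^{1/4}\qquad\text{for all intervals $I$ of length $4m$.}
$$
Now $\Gamma_{m,v}(z)^2\lesssim\eps_m\int_{z-4m}^zK_v^0(u)^2du$. By the Cauchy--Schwarz inequality,
\begin{align*}
\big(\Gamma_{m,v}*\pi_v^\circ\big)(x)^2&\lesssim\eps_m\,\pi_v([x-8v,x])\int K_v^0(u)^2\,\pi_v^\circ([x-u-4m,x-u])\,du\\
&\lesssim(v/n)^2(m/v)^{1/4}\eps_m\eps_v .
\end{align*}
So the last two terms of \eqref{eq:H} contribute in total $O(n^{-1}\sum_{m\le v}(m/v)^{1/8}\sqrt{\eps_m\eps_v})=O(\mathcal E)$.

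\smallskip\noindent\emph{The case $\theta>1$.} With $h=v(J/v)^{1/8}$, write for $j\in\I_v$
$$
G_j''=\Big(\varphi_v'-\frac{\Delta_h\varphi_v}h\Big)*\Law(U_j)+\frac{\Delta_h(G_j'-\varphi_n)}h+\frac{\Delta_h\varphi_n}h .
$$
By \eqref{eq:mod}, the function in parentheses has $L^1$-norm $O(v^{-1}(h/v)^\eta)$. So, by \eqref{eq:dom}, the first term contributes $O(n^{-1}J_v(J/v)^{\eta/8})$ to $\Gamma_{m,v}*H_v$. By Lemma~\ref{lem:loc}, the second term contributes $O(\|\Gamma_{m,v}\|_1\kappa_v/(hn))=O(n^{-1}J_v(J/v)^{1/8})$. Both are negligible.

For the third term, note that $p'\in L^{1/(1-\eta)}$ because $\eta<\theta-1$. By the inequalities of H\"older and Young, its contribution is at most
$$
\|\Gamma_{m,v}\|_{1/\eta}\,\|\varphi_n'\|_{1/(1-\eta)}\lesssim\|K_m^0\|_{2/(1+2\eta)}\,\|K_v^0\|_2\,n^{-1-\eta}\lesssim\frac1n\Big(\frac mn\Big)^\eta\sqrt{\eps_m\eps_v}.
$$
Since $(m/n)^\eta=(m/v)^{\eta/2}(m/n)^{\eta/2}(v/n)^{\eta/2}$, the sum over $m\le v$ is $O(\mathcal E)$.
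\end{proof}

It remains to bound the linear term when the weights are centred.

\begin{lemma}\label{lem:lin}
Suppose that $\E[Y_k]=k$ and ${\rm Var}(Y_k)\le sk$, and that $\bar s:=\max\{s,1\}\le J_0$. Then
$$
\Big\|\sum_{k=J_0+1}^n\rho_k*\Phi_n\Big\|_\infty\lesssim\begin{cases}(\bar s+|\beta|\log(n/l))/n,&\theta>1,\\ (\bar s+|\beta|\log(n/l)+s\log(1+n/s))/n,&\theta=1,\\ (\bar s/n)^\theta,&\theta<1.\end{cases}
$$
\end{lemma}

\begin{proof}
Let $\theta'=\min\{\theta,2\}$. Put $d(x)=|x|$ for $\theta\ge1$, and $d(x)=\min\{|x|,|x-1|\}$ for $\theta<1$. If $d(x)>0$, then for all $y\in\R$,
\begin{equation}\label{eq:taylor}
|F(x-y)-F(x)+yp(x)|\lesssim y^2d(x)^{\theta'-2}.
\end{equation}
For $|y|\le d(x)/2$, this follows from $|p'|\lesssim d^{\theta'-2}$. Otherwise, use that the left-hand side is $O(|y|^{\theta'})$ for $\theta\ge1$, and $O(|y|^\theta+|y|d(x)^{\theta-1})$ for $\theta<1$.

Fix $x\ge0$, and let $d_k=n\,d((x-k)/n)$. Note that $w_k\le2\bar s$ and $\int(u-k)\,d\rho_k=-\theta\beta/(k+\beta)$. There are $O(\bar s)$ indices with $d_k<\bar s$. By \eqref{eq:rho} and $k\ge\bar s$, each contributes $O(\bar s^{\vartheta-1}n^{-\vartheta})$, for a total of $O((\bar s/n)^\vartheta)$. For the other indices, \eqref{eq:taylor} gives
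$$
|\rho_k*\Phi_n(x)|\lesssim\frac{|\beta|}k\,\varphi_n(x-k)+\bar s\,n^{-\theta'}d_k^{\theta'-2}.
$$
The first terms sum to $O(|\beta|\log(n/l)/n)$ for $\theta\ge1$. For $\theta<1$ they sum to $O(n^{-\theta})$, because $\varphi_n(x-k)/k\lesssim n^{-\theta}(k^{\theta-2}+d_k^{\theta-2})$. The second terms sum to at most a constant times $\bar s\,n^{-\theta'}\sum_{i=0}^n(\bar s+i)^{\theta'-2}$. This is of order $\bar s/n$ for $\theta>1$, of order $(\bar s/n)\log(1+n/\bar s)$ for $\theta=1$, and at most of order $(\bar s/n)^\theta$ for $\theta<1$.

This proves the lemma, except when $\theta=1$ and $s<1$. In that case, for $k>2x$ we have $|\rho_k*\Phi_n(x)|\le|\rho_k|([0,x])\,\Phi_n(x)\lesssim x/(k^2n)$, which sums to $O(1/n)$. For $k\le2x$ with $d_k\ge1$, we treat $\sigma_k$ and $\omega_k$ separately. The left-hand side of \eqref{eq:taylor} is also $O(|y|)$, and $\int|u-k|\,d|\omega_k|\lesssim1/k$. Hence Lemma~\ref{lem:rho} yields
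$$
n\,|\rho_k*\Phi_n(x)|\lesssim\frac{|\beta|}k+\frac{s+1/k}{d_k}+\min\Big\{\frac1k,\frac1{d_k}\Big\}.
$$
As the minimum is at most $2/x$, these terms sum to $O(1+|\beta|\log(n/l)+s\log(1+n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}(a) and (b)]
Let $J_0$ be the smallest power of two with $J_0\ge\max\{l,s\}$. We may assume that $J_0<n$, since otherwise the bounds are trivial.

Apply Proposition~\ref{prop:main} conditionally on the weights, so that $\tau_k=|Y_k-k|$, and take expectations. The measure $\rho_k$ is an affine function of $\Law(X_k)$. Its expectation is therefore the measure built from the unconditional law of $X_k$, and Lemma~\ref{lem:lin} bounds the averaged linear term. Since $\sum_{k\le J_0}k\lambda_k\lesssim J_0$, it remains to bound $\E[(J/n)^\vartheta]+\E[\mathcal E]$.

We have $\E[\eps_v]\le1/v+2s$, and there are $O(\log(1+n/J_0))$ values of $v$. With $1+\alpha'=1/(1-\alpha)$, the definition \eqref{eq:J} implies
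\begin{equation}\label{eq:Jbd}
J\le J_0+2\max_v\min\big\{\eps_v,\;\eps_v^{1+\alpha'}v^{-\alpha'}\big\}.
\end{equation}
For $\theta\ge1$, we obtain
$$
\E[J]+n\,\E[\mathcal E]\lesssim J_0+\sum_v\E[\eps_v]\lesssim l+s\log(1+n/s).
$$
For $\theta<1$, we have $\theta(1+\alpha')\le1$, so Jensen's inequality gives
$$
\E[J^\theta]\lesssim J_0^\theta+\sum_v\bar s^{\,\theta(1+\alpha')}v^{-\theta\alpha'}\lesssim J_0^\theta .
$$
This proves (a).

Let $\theta>1$. Then $\eta>0$, so $n\,\E[\mathcal E]\lesssim\bar s$. Under the moment condition, choose $\alpha$ so small that $1+\alpha'\le q/2$. Minkowski's inequality gives $\E[\eps_v^{1+\alpha'}]\lesssim\bar s^{1+\alpha'}$, and hence $\E[J]\lesssim J_0$ by \eqref{eq:Jbd}. For independent weights, we apply Proposition~\ref{prop:main} without conditioning. Then $\eps_v\le3\bar s$, so $J\lesssim J_0$ and $n\mathcal E\lesssim\bar s$. This proves (b).
\end{proof}

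\section{Lower bounds for random weights}\label{sec:lower}

In this section, constants may also depend on $l$, and again $\bar s=\max\{s,1\}$.

\begin{proof}[Proof of Theorem~\ref{thm:rand}(c)]
It suffices to produce each term of the bounds separately. By \eqref{eq:order}, the weights $Y_k=k$ give the orders $(1+|\beta|\log n)/n$ for $\theta\ge1$ and $n^{-\theta}$ for $\theta<1$.

\smallskip\noindent\emph{Lattice weights.} Let $s\ge1$ and $h=\lfloor s\rfloor$. Round each $k$ independently to one of the two neighbouring multiples of $h$, in such a way that $\E[Y_k]=k$. Then ${\rm Var}(Y_k)\le h\min\{h,k\}$, and $|Y_k-k|\le\sqrt{sk}$ for $k\ge s$. So both assumptions in (b) hold. Since $nW_n^Y\in h\mathbb Z$,
$$
2d_K(W_n^Y,D_\theta)\ge\max_{j\ge0}\big(F((j+1)h/n)-F(jh/n)\big)\gtrsim(s/n)^\vartheta .
$$

It remains to produce the term $(s/n)\log(n/\bar s)$ in (a) for $\theta\ge1$. In view of the above, we may assume that $n/\bar s$ is large.

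\smallskip\noindent\emph{Dependent weights.} Let $h$ range over the powers of two in $[\bar s,n/16]$. Choose disjoint events $E_h^-$ and $E_h^+$, each of probability $s/(8h)$ and independent of the counts. For all $k$, put
$$
Y_k=h\lfloor k/h\rfloor\ \text{ on }E_h^-,\qquad Y_k=2k-h\lfloor k/h\rfloor\ \text{ on }E_h^+,
$$
and $Y_k=k$ outside these events. Then $\E[Y_k]=k$ and ${\rm Var}(Y_k)\le(s/4)\sum_h\min\{h,k\}^2/h\le sk$.

Let $x\in[3n/4,7n/8]$ be a multiple of the largest $h$, and condition on $E_h^-$. The sum $S'=\sum_{k\le n/2}Y_kN_k\le S_{\lfloor n/2\rfloor}$ is at most $n/8$ with probability bounded away from $0$. In that case there are $h$ indices $k\in(n/2,n]$ with $Y_k=x-S'$. For each of them, the probability that $N_k=1$ and all other counts with index in $(n/2,n]$ vanish is at least of order $1/n$. Hence
$$
2d_K(W_n^Y,D_\theta)\ge\Prob{nW_n^Y=x}\gtrsim\sum_h\frac sh\cdot\frac hn\gtrsim\frac sn\log\frac n{\bar s}.
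$$

\smallskip\noindent\emph{Independent weights for $\theta=1$.} Let $x=\lfloor n/2\rfloor$, and let $\mathcal B$ be the set of indices $k=x-d$ with an integer $d\in[\sqrt{\bar sn},n/20]$. For $k\in\mathcal B$, let $Y_k$ take each of the values $k\pm2d$ with probability $t_d=sk/(8d^2)\le1/16$, and the value $k$ otherwise. For $k\notin\mathcal B$, let $Y_k=k$. Then $\E[Y_k]=k$ and ${\rm Var}(Y_k)\le sk$.

Let $G$ be the distribution function of $\sum_{k\notin\mathcal B}kN_k$. Let $A_0$ be the event that all counts with index in $\mathcal B$ vanish, and $A_k$ the event that $N_k=1$ and the others among them vanish. All weights with index in $\mathcal B$ exceed $x/2$, so
$$
\Prob{nW_n^Y\le x}-\Prob{S_n\le x}=\sum_{k=x-d\in\mathcal B}\mathbf P(A_k)\,t_d\,\big(G(3d)-2G(d)\big).
$$
For $0\le y\le3n/20$, \eqref{eq:BS} and \eqref{eq:p} give
$$
\mathbf P(A_0)G(y)=\Prob{S_n\le y}=e^{-\gamma}y/n+O((\log n)/n).
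$$
As $d\ge\sqrt n$, we get $G(3d)-2G(d)\gtrsim d/n$. With $\mathbf P(A_k)\gtrsim1/n$, this gives
$$
d_K(W_n^Y,W_n)\gtrsim\frac sn\sum_d\frac1d\gtrsim\frac sn\log\frac n{\bar s}.
$$
By the triangle inequality, either these weights or the weights $Y_k=k$ give the required bound.
\end{proof}

\section{Proofs of Corollaries~\ref{cor:cancel}, \ref{cor:Q} and \ref{cor:RW}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:cancel}]
For $\theta>1$, \eqref{eq:order} shows that the rate is $1/n$ if and only if $l+|\beta|\log l=|\beta|\log n+O(1)$. This is equivalent to the stated condition. For $\theta=1$, \eqref{eq:order} shows that a minimizing $l$ is $O(\log n)$. In this range, $b_n=l-|\beta|\log n+o(\log n)$. By Theorem~\ref{thm:det}(b), it remains to note that $\max\{t,e^{-\gamma}|t-|\beta||\}$ has minimum $|\beta|/(1+e^\gamma)$ over $t\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Q}]
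Let $W_n$ be formed with Bernoulli counts, $\theta=l=1$ and $\beta=2$. It is shown in the proof of \cite[Corollary 1.2]{BS} that
$$
|d_K(n^{-1}C_n-1,D_1)-d_K(W_n,D_1)|\le(e^{-\gamma}+2)/n .
$$
Since $b_n\sim2\log n$, the claim follows from Theorem~\ref{thm:det}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RW}]
We have $\E[Y_k]=k$ and ${\rm Var}(Y_k)\le k\sup_i{\rm Var}(\xi_i)$. If the $q$-th moments are bounded, Rosenthal's inequality gives $\E|Y_k-k|^q=O(k^{q/2})$. So Theorem~\ref{thm:rand} applies with $l=1$, $\beta=0$ and a constant $s$.
\end{proof}

\end{document}
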